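# Uniqueness and a mass gap for the extended conformal thin-sandwich system

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the extended conformal thin-sandwich equations for maximal vacuum data on asymptotically Euclidean 3-manifolds. Computations show that they can have two solutions even for small free data. We prove that the ADM mass selects one of them: if the prescribed velocity $U$ of the conformal metric is small in $H^{7/2}$, exactly one solution has excess mass at most $c\|U\|^{-1/3}$. We also prove nonexistence at large amplitude, and determine the order of the mass of every solution at small amplitude. Examples show that the exponents $7/2$ and $1/3$ are sharp.

## 1. Introduction

A maximal vacuum initial data set on a 3-manifold $M$ consists of a metric $\bar g$ and a trace-free symmetric tensor $\bar K$ with $R(\bar g)=|\bar K|^2$ and $\operatorname{div}\bar K=0$. The extended conformal thin-sandwich (XCTS) method of York and Pfeiffer–York [18, 13] constructs such data from a conformal metric $g$ and its time derivative $U$. The lapse is fixed by asking that the slicing remain maximal to first order. This method is a standard source of initial data for simulations of compact binaries; see for instance [11].

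Throughout, $(M,g)$ is a smooth, connected, complete 3-manifold with one asymptotically Euclidean end. There $\partial^k(g-\xi)=O(|x|^{-\rho-k})$ for all $k$ and some $\rho>1/2$, where $\xi$ is the Euclidean metric. The equations are conformally covariant, and they can be solved only in conformal classes that contain a scalar-flat metric [12]. We therefore assume $R(g)=0$.

Write $\triangle=-\operatorname{div}\nabla$ and $L\beta=\mathcal L_\beta g-\frac23(\operatorname{div}\beta)g$. Given a trace-free symmetric tensor $U$, the XCTS system is

$$
\left\{
\begin{aligned}
&A=\frac{\psi^7}{2\chi}\,(L\beta-U),\qquad \operatorname{div}A=0,\\
&\triangle\psi=\tfrac18|A|^2\psi^{-7},\\
&\triangle\chi=-\tfrac78|A|^2\psi^{-8}\chi .
\end{aligned}
\right.
\tag{$E_U$}
$$

A *solution* is a triple $(\psi,\chi,\beta)$ satisfying these equations in distributions. The functions $\psi,\chi$ are positive and continuous and tend to $1$ at infinity. The vector field $\beta$ lies in $\dot H^1=\{\beta\in L^6:\nabla\beta\in L^2\}$. Solutions are smooth when $U$ is.

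A solution gives the initial data $(\psi^4g,\psi^{-2}A)$, with lapse $\chi/\psi$ and shift $\beta$. We call

$$m=\frac1{16\pi}\int_M|A|^2\psi^{-7}$$

its *mass*. This is the ADM mass of $\psi^4g$ minus that of $g$.

Pfeiffer and York [14] discovered numerically that the system is not uniquely solvable. For a family of gravitational waves they found no solution above a critical amplitude, and two solutions at each smaller amplitude they tested. The energy of the second solution grew as the amplitude decreased. They also noted the absence of rigorous existence and uniqueness results. One thus has to decide which solution the free data are meant to describe, an issue raised in [3].

**Question.** *Does a bound on the ADM mass single out one solution of the XCTS system?*

Our main result answers this for small velocities, in every admissible conformal class and without symmetry.

**Theorem 1.1.** *There are $c,C>0$, depending only on $(M,g)$, with the following property. If $0<\|U\|_{H^{7/2}}\le c$, then $(E_U)$ has exactly one solution with*

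$$m\le c\,\|U\|_{H^{7/2}}^{-1/3}.$$

*This solution satisfies $m+\sup|\psi-1|+\sup|\chi-1|\le C\|U\|_{H^{7/2}}^2$.*

The admissible range of masses grows without bound as $U\to0$. In particular, if $U_\alpha\to0$ in $H^{7/2}$, every sequence of solutions with bounded mass converges to the time-symmetric solution.

We next consider all solutions along a ray of data. Call $U$ *pure gauge* if on every bounded smooth domain it equals $LX$ for some $X\in H^1$.

**Theorem 1.2.** *Let $U$ be smooth, rapidly decreasing with all its derivatives, and not pure gauge. There is $C=C(M,g,U)$ such that, for $\lambda>0$:*

1. *if $\lambda>C$, then $(E_{\lambda U})$ has no solution;*
2. *every solution satisfies $C^{-1}\lambda^2\le m\le C\lambda^{-1/3}$;*
3. *if $\lambda<C^{-1}$, exactly one solution has $m<C^{-1}\lambda^{-1/3}$, and its mass is at most $C\lambda^2$.*

So at small amplitude one solution has mass of order $\lambda^2$, and any other has mass of order $\lambda^{-1/3}$. Some gauge assumption is needed, since $(1,1,\lambda X)$ solves $(E_{\lambda LX})$ for every $X\in\dot H^1$.

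Neither exponent in Theorem 1.1 can be improved.

**Theorem 1.3.** *On Euclidean $\mathbb R^3$, each of the following occurs for a sequence of smooth, compactly supported $U_\alpha$ such that $(E_{U_\alpha})$ has two distinct solutions.*

1. *$\|U_\alpha\|_{H^{7/2}}\to0$, and both masses are $O(\|U_\alpha\|_{H^{7/2}}^{-1/3})$.*
2. *For any prescribed $s<7/2$, $\|U_\alpha\|_{H^s}\to0$, and both masses tend to $0$.*

Earlier work on this problem is local or concerns models. Baumgarte, Ó Murchadha and Pfeiffer [3] studied the spherically symmetric Hamiltonian constraint with unscaled matter. For that scalar equation they proved nonexistence at large density and bounded the growth of the upper branch. Walsh [17] derived the fold of the XCTS system under the assumption that its linearization degenerates. Holst and Kungurtsev [10] carried out a numerical bifurcation analysis, and Cordero-Carrión et al. [6] reformulated the equations to recover local uniqueness.

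The implicit function theorem gives uniqueness among solutions already known to be uniformly close to the background [17]. A mass bound is only an integral bound, and Theorem 1.3(2) shows that it need not imply such closeness. We know of no earlier uniqueness theorem for XCTS under a mass bound. We do not prove that a second solution exists for every $U$, and we do not treat matter or inner boundaries.

Our method comes from Premoselli's analysis of the Einstein–Lichnerowicz system [15]. There the Green function of the scalar equation turns the negative-power term into a weighted $L^2$ bound on the conformal Killing derivative. Estimates for the Lamé operator on balls, modulo conformal Killing fields, improve that bound, and the improvement is returned to the scalar equation.

The new difficulty is that our Lamé operator carries the weight $\psi^7/\chi$, for which no bound is available. We show that this weight is controlled outside a set with small one-dimensional projections, and use test fields and surfaces that avoid this set. This is in the spirit of Lipschitz truncation [1].

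Section 2 reduces Theorem 1.1 to a priori estimates. Section 3 proves these estimates, and Theorem 1.2, from two propositions. The first is a weighted inequality, proved in Section 6. The second rests on the blow-up analysis of Section 4. Section 5 contains the examples, and Section 7 lists the standard facts we use.

## 2. The PDE framework

A *TT tensor* is a symmetric, trace-free, divergence-free tensor. Let $\Pi$ be the $L^2$-orthogonal projection of trace-free symmetric tensors onto TT tensors. Its kernel is $L(\dot H^1)$, and it is bounded for the norm $\|\cdot\|_*=\|\cdot\|_{L^2}+\|\cdot\|_{L^6}$. Let $\mathcal G$ be the Green operator of $\triangle$. The letter $C$ denotes positive constants that may change from line to line.

For $\|A\|_*<\infty$, the last two equations of $(E_U)$ have unique solutions $\psi_A,\chi_A$ (Section 7). We set

$$V=\tfrac18|A|^2\psi^{-8},\qquad d\mu=V\psi\,dv_g,\qquad b=b_A=2\chi\psi^{-7}.$$

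Then $\triangle\psi=V\psi$, $\triangle\chi=-7V\chi$ and $\mu(M)=2\pi m$. The first equation of $(E_U)$ reads $bA=L\beta-U$.

**Lemma 2.1.** *Every solution satisfies*

$$\psi=1+\mathcal G(V\psi),\qquad \chi=1-7\mathcal G(V\chi),\tag{2.1}$$

$$\psi^{-7}\le\chi\le1\le\psi,\quad 1-\chi\le7(\psi-1),\quad 2\psi^{-14}\le b\le2,\quad |bA|^2\le32V\psi,\tag{2.2}$$

$$4\pi m\le-\int_M\langle A,U\rangle.\tag{2.3}$$

*For every compactly supported Lipschitz function $\zeta\ge0$,*

$$\int\zeta\,d\mu\le\frac12\int\zeta\, b|A|^2+\int\big\langle\nabla\zeta,\,(1-\chi)\nabla\psi+(\psi-1)\nabla\chi\big\rangle .\tag{2.4}$$

*Proof.* The maximum principle gives (2.1), hence $\chi\le1\le\psi$ and $1-\chi\le7(\psi-1)$. Since

$$(\triangle+7V)\psi^{-7}=-56\psi^{-9}|\nabla\psi|^2\le0,$$

it also gives $\psi^{-7}\le\chi$. The rest of (2.2) follows.

Next, $8V\psi\chi=\frac12b|A|^2$, so

$$\operatorname{div}\big((1-\chi)\nabla\psi+(\psi-1)\nabla\chi\big)=\tfrac12b|A|^2-V\psi-7V\chi .$$

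This yields (2.4). By (2.1) and the symmetry of $\mathcal G$, we have $\int V\psi(1-\chi)=7\int V\chi(\psi-1)$. Hence

$$2\pi m\le8\int V\psi\chi=\frac12\int\langle A,L\beta-U\rangle .$$

As $\Pi A=A$, the term in $L\beta$ vanishes. This proves (2.3). ∎

**Proposition 2.2.** *There is $\delta>0$ such that, if $\|U\|_*\le\delta$, then $(E_U)$ has exactly one solution with $\sup\psi\le1+\delta$. It satisfies $m+\sup|\psi-1|+\sup|\chi-1|\le C\|U\|_*^2$.*

*Proof.* Solutions correspond to fixed points of

$$\mathcal T(A)=\tfrac12\Pi\big((2-b_A)A-U\big).$$

Subtracting the equations for $A$ and $A'$ and using the maximum principle, we get

$$|\psi_A-\psi_{A'}|\le\tfrac18\mathcal G\big(\big||A|^2-|A'|^2\big|\big),\qquad |\chi_A-\chi_{A'}|\le7\mathcal G(|V-V'|).$$

Recall that $\|\mathcal Gf\|_\infty\le C(\|f\|_{L^1}+\|f\|_{L^3})$. For $\|A\|_*,\|A'\|_*\le1$ it follows that

$$\|b_A-b_{A'}\|_\infty\le C(\|A\|_*+\|A'\|_*)\|A-A'\|_*.$$

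Since $b_0=2$, the map $\mathcal T$ is a contraction of a small fixed ball when $\|U\|_*$ is small. Its fixed point has $\|A\|_*\le C\|U\|_*$, which gives the stated bounds. In particular $\sup\psi\le1+\delta$ if $\delta$ is small.

Conversely, if a solution has $\sup\psi\le1+\delta$, then $|2-b|\le28\delta$ by (2.2). For small $\delta$, the identity $A=\mathcal T(A)$ gives $\|A\|_*\le C\|U\|_*$. So $A$ lies in the ball where the fixed point is unique. ∎

The substance of Theorem 1.1 is the following a priori result.

**Theorem 2.3.**

1. *Every solution of $(E_U)$ satisfies $m\le C(1+m)^7\|U\|_{H^{7/2}}^2$.*
2. *If $U_\alpha\to0$ in $H^{7/2}$, and $(\psi_\alpha,\chi_\alpha,\beta_\alpha)$ are solutions of $(E_{U_\alpha})$ with bounded mass, then $\psi_\alpha\to1$ uniformly.*

*Proof of Theorem 1.1.* Put $\lambda=\|U\|_{H^{7/2}}\le c$, and consider a solution with $m\le c\lambda^{-1/3}$. If $m\ge1$, part 1 gives $1\le Cm^6\lambda^2\le Cc^6$, which is false for small $c$. Thus $m\le1$.

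By part 2, after decreasing $c$, every such solution has $\sup\psi\le1+\delta$. Since $\|U\|_*\le C\lambda$, Proposition 2.2 gives uniqueness. It also gives existence, because $C\lambda^2\le c\lambda^{-1/3}$ for small $c$. ∎

## 3. Proof of Theorems 2.3 and 1.2

Let $B_R$ be the Euclidean ball of radius $R$ about the origin. For a finite positive measure $\nu$ on $\mathbb R^3$, write $I\nu(x)=\int|x-y|^{-1}d\nu(y)$. We use two propositions, whose proofs come later.

**Proposition 3.1.** *Let $R\ge1$, and let $h$ be a smooth metric on $B_{R+2}$ with $\|h\|_{C^5}+\|h^{-1}\|_{C^0}\le\Lambda$. Let $\nu$ have total mass at most $1$. If $T$ is a continuous TT tensor for $h$, and $F\in H^{7/2}$ is symmetric, trace-free and supported in $B_R$, then*

$$\Big|\int\langle T,F\rangle\,dv_h\Big|\le C(R,\Lambda)\,\|F\|_{H^{7/2}}\,\big\|(1+I\nu)^{-7/2}T\big\|_{L^2(B_{R+2})}.$$

**Proposition 3.2.** *Suppose that $0<\lambda_\alpha=\|U_\alpha\|_{H^{7/2}}\to0$, and consider solutions of $(E_{U_\alpha})$ with $m_\alpha\le C\lambda_\alpha^2$. For large $\alpha$, every geodesic ball $B(x,r)$ satisfies*

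$$\mu_\alpha(B(x,r))\le\lambda_\alpha r^{3/2}.$$

*Proof of Theorem 2.3.* Use the charts $B_4\to M$, centred at points $z_j$, and the partition of unity $(\eta_j)$ from Section 7. Let $\nu_j$ be the restriction of $\mu$ to the $j$-th chart, and let $\mu_j$ be its total mass. Define

$$\kappa(z)=1+\int_M\frac{d\mu(y)}{1+d(z,y)}.$$

Then $\mu_j\le C\kappa(z_j)$. By (2.1) and the upper bound for the Green function,

$$\psi\le C(\kappa(z_j)+I\nu_j)\quad\text{on }B_3.$$

Apply Proposition 3.1 with $R=1$, $T=A$, $F=\eta_jU$ and $\nu=\nu_j/(C\kappa(z_j))$. Summing over $j$ and using (2.3), we obtain

$$m\le C\sum_j\kappa(z_j)^{7/2}\,\mu_j^{1/2}\,\|\eta_jU\|_{H^{7/2}}.\tag{3.1}$$

We have $\kappa\le1+2\pi m$ and $\sum_j\mu_j\le Cm$. The Cauchy–Schwarz inequality now gives

$$m\le C(1+m)^{7/2}m^{1/2}\|U\|_{H^{7/2}},$$

which is part 1.

In part 2 we may assume $U_\alpha\ne0$, since otherwise $m_\alpha=0$ and $\psi_\alpha=1$. Part 1 gives $m_\alpha\le C\lambda_\alpha^2$. By (2.1) and Proposition 3.2,

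$$\psi_\alpha(x)-1\le C\int_0^\infty\frac{\mu_\alpha(B(x,r))}{r^2}\,dr\le C(\lambda_\alpha+m_\alpha)\to0 .\qquad∎$$

*Proof of Theorem 1.2.* Choose a bounded smooth domain $\Omega$ on which $U\notin L(H^1(\Omega))$. This subspace of $L^2(\Omega)$ is closed by Korn's inequality, so $U$ lies at a distance $d_0>0$ from it.

For a solution of $(E_{\lambda U})$ we have

$$32V=\psi^6\chi^{-2}|L\beta-\lambda U|^2\ge\psi^6|L\beta-\lambda U|^2.$$

Therefore

$$32\int_\Omega V\ge\lambda^2d_0^2\,\inf_\Omega\psi^6.\tag{3.2}$$

As $\psi\ge1$, this gives $m\ge\lambda^2/C$.

Fix $\phi\in C_c^\infty(M)$ equal to $1$ on $\Omega$. Testing $\triangle\psi=V\psi$ with $\phi^2/\psi$ gives $\int V\phi^2\le\int|\nabla\phi|^2$. Fix also $o\in M$. The lower bound for the Green function gives $\inf_\Omega\psi\ge\kappa(o)/C$. Thus (3.2) implies

$$\lambda\,\kappa(o)^3\le C.\tag{3.3}$$

Since $\kappa\ge1$, part 1 follows.

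The triangle inequality gives $\kappa(z_j)\le(1+d(o,z_j))\kappa(o)$. Using $\mu_j\le C\kappa(z_j)$ in (3.1), then the decay of $U$, and then (3.3), we get

$$m\le C\lambda\,\kappa(o)^4\sum_j(1+d(o,z_j))^4\|\eta_jU\|_{H^{7/2}}\le C\lambda^{-1/3}.$$

This proves part 2. Part 3 follows from Theorem 1.1. ∎

## 4. Blow-up analysis: proof of Proposition 3.2

Assume that the conclusion fails along a subsequence. Set $D_\alpha(r)=\sup_x\mu_\alpha(B(x,r))$. The radii with $D_\alpha(r)>\lambda_\alpha r^{3/2}$ form a nonempty set, bounded above by $C\lambda_\alpha^{2/3}$. Choose $r_\alpha$ in this set, larger than half its supremum. Then $r_\alpha\to0$, and there are points $x_\alpha$ with

$$\mu_\alpha(B(x_\alpha,r_\alpha))>\lambda_\alpha r_\alpha^{3/2},\qquad D_\alpha(r)\le3\lambda_\alpha r^{3/2}\quad\text{for }r\ge r_\alpha.\tag{4.1}$$

Nothing is known at scales below $r_\alpha$.

### 4.1. Rescaling

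Take normal coordinates at $x_\alpha$, and let $g_\alpha(y)$ have components $g_{ij}(r_\alpha y)$. Then $g_\alpha-\xi=O(r_\alpha^2)$ in $C^k_{\rm loc}$ for every $k$. Write $L_\alpha$ and $L_\xi$ for the corresponding conformal Killing operators.

For the rest of this section, $\psi_\alpha,\chi_\alpha,\beta_\alpha,A_\alpha,U_\alpha$ denote the rescaled objects

$$\psi_\alpha(r_\alpha y),\quad\chi_\alpha(r_\alpha y),\quad\beta_\alpha(r_\alpha y),\quad r_\alpha A_\alpha(r_\alpha y),\quad r_\alpha U_\alpha(r_\alpha y).$$

They solve the same equations for the metric $g_\alpha$. We denote by $b_\alpha$ and $\mu_\alpha$ the associated weight and measure; the measure has been multiplied by $r_\alpha^{-1}$. Put $e_\alpha=\lambda_\alpha r_\alpha^{1/2}\to0$. By (4.1), for each fixed $R\ge1$ and large $\alpha$,

$$\mu_\alpha(B_1)>e_\alpha,\qquad\mu_\alpha(B_R)\le3e_\alpha R^{3/2}.\tag{4.2}$$

Below, constants may depend on $R$. Let $\nu_\alpha$ be the restriction of $\mu_\alpha$ to $B_{2R}$.

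**Claim 4.1.** *We have*

$$\psi_\alpha-1\le C(I\nu_\alpha+\lambda_\alpha)\ \text{ on }B_R,\qquad \|\nabla\psi_\alpha\|_{L^{5/4}(B_R)}+\|\nabla\chi_\alpha\|_{L^{5/4}(B_R)}\le Ce_\alpha.\tag{4.3}$$

*Proof.* Split the integrals in (2.1) into the parts inside and outside $B_{2R}$, and recall that $V\chi\le V\psi$.

The inner part of $\psi_\alpha-1$ is at most $CI\nu_\alpha$. The inner parts of the gradients are at most $C|y|^{-2}*\nu_\alpha$, whose $L^{5/4}(B_R)$ norm is at most $Ce_\alpha$.

In the original variables, the outer part comes from points at distance at least $r_\alpha$. By (4.1), its contribution to $\psi_\alpha-1$ is at most

$$C\int_{r_\alpha}^\infty D_\alpha(r)r^{-2}dr\le C(\lambda_\alpha+m_\alpha).$$

Its contribution to the rescaled gradients is at most

$$Cr_\alpha\int_{r_\alpha}^\infty D_\alpha(r)(r^{-3}+r^{-2})\,dr\le Ce_\alpha.\qquad∎$$

Before rescaling, (2.2) gives $\|L\beta_\alpha\|_{L^2}\le C\lambda_\alpha$. After rescaling, the global Korn inequality therefore gives

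$$\|\beta_\alpha\|_{H^1(B_R)}\le C\lambda_\alpha r_\alpha^{-1/2}.\tag{4.4}$$

Let $K_\alpha$ be the $L^2(B_1)$-projection of $\beta_\alpha$ onto the Euclidean conformal Killing fields. Define

$$\tilde A_\alpha=e_\alpha^{-1/2}A_\alpha,\qquad\tilde\beta_\alpha=e_\alpha^{-1/2}(\beta_\alpha-K_\alpha),\qquad\tilde U_\alpha=e_\alpha^{-1/2}(U_\alpha-L_\alpha K_\alpha).$$

Then $b_\alpha\tilde A_\alpha=L_\alpha\tilde\beta_\alpha-\tilde U_\alpha$.

**Claim 4.2.** *We have $\tilde U_\alpha\to0$ in $H^{7/2}_{\rm loc}$. Along a subsequence, $\tilde\beta_\alpha\to\beta_\infty$ weakly in $H^1_{\rm loc}$ and strongly in $L^4_{\rm loc}$, and $b_\alpha\tilde A_\alpha\rightharpoonup L_\xi\beta_\infty$ in $L^2_{\rm loc}$. Moreover,*

$$\int_{B_R}|L_\xi\beta_\infty|^2\le96R^{3/2}\quad\text{for all }R\ge1.\tag{4.5}$$

*Proof.* The sup norm of $U_\alpha$ is $O(\lambda_\alpha r_\alpha)$, and its homogeneous $H^{7/2}$ seminorm is $O(\lambda_\alpha r_\alpha^3)$. So $\|U_\alpha\|_{H^{7/2}(B_R)}\le C\lambda_\alpha r_\alpha$.

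By (4.4), the coefficients of the polynomial $K_\alpha$ are $O(\lambda_\alpha r_\alpha^{-1/2})$. Thus

$$\|L_\alpha K_\alpha\|_{C^4(B_R)}+\|(L_\alpha-L_\xi)(\beta_\alpha-K_\alpha)\|_{L^2(B_R)}\le C\lambda_\alpha r_\alpha^{3/2}.$$

All these bounds are $o(e_\alpha^{1/2})$. Hence $\tilde U_\alpha\to0$, and $L_\xi\tilde\beta_\alpha-b_\alpha\tilde A_\alpha\to0$ in $L^2_{\rm loc}$.

By (2.2) and (4.2), $\int_{B_R}|b_\alpha\tilde A_\alpha|^2\le96R^{3/2}$. The Euclidean Korn inequality, with the normalization on $B_1$, then bounds $\tilde\beta_\alpha$ in every $H^1(B_R)$. The claim follows by compactness. ∎

### 4.2. Cut-off functions adapted to the weight

Fix $R$. Let $\Sigma_\alpha=S(\nu_\alpha,e_\alpha^{1/2})$ be the open set defined in Lemma 6.1. That lemma shows two things. The projections $\pi_i\Sigma_\alpha$ on the coordinate axes have length $O(e_\alpha^{1/2})$. Also, $I\nu_\alpha\to0$ in $L^p(\mathbb R^3\setminus\Sigma_\alpha)$ for every $p>3$.

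By (4.3) and the bounds $\frac12\le b_\alpha^{-1}\le\frac12\psi_\alpha^{14}$, it follows that

$$(\psi_\alpha-1)\mathbf 1_{\Sigma_\alpha^c}\to0,\qquad b_\alpha^{-1}\mathbf 1_{\Sigma_\alpha^c}\to\tfrac12\qquad\text{in }L^p(B_R)\text{ for all }p<\infty.\tag{4.6}$$

For $\zeta\in C_c^\infty(B_R)$, define

$$\zeta_\alpha(y)=\zeta\big(\vartheta_1(y_1),\vartheta_2(y_2),\vartheta_3(y_3)\big),\qquad\vartheta_i(t)=\int_0^t\mathbf 1_{\mathbb R\setminus\pi_i\Sigma_\alpha}.$$

Each $\vartheta_i$ is $1$-Lipschitz, tends uniformly to the identity, and is locally constant on $\pi_i\Sigma_\alpha$. Hence the $\zeta_\alpha$ are uniformly Lipschitz and, for large $\alpha$, supported in $B_R$. They satisfy

$$\nabla\zeta_\alpha=0\ \text{ on }\Sigma_\alpha,\qquad\nabla\zeta_\alpha\to\nabla\zeta\ \text{ in }L^p\text{ for all }p<\infty.$$

Write $\tilde A_\alpha=b_\alpha^{-1}(b_\alpha\tilde A_\alpha)$. Hölder's inequality and (4.6) give, for every $X\in H^1(B_R)$,

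$$\Big|\int\zeta_\alpha\langle\tilde A_\alpha,L_\alpha X\rangle\Big|=2\Big|\int\tilde A_\alpha(\nabla\zeta_\alpha,X)\Big|\le C\|X\|_{L^4(B_R)}.\tag{4.7}$$

**Claim 4.3.** *If $H_\alpha$ is symmetric and $g_\alpha$-trace-free, and $H_\alpha\to0$ in $H^{7/2}_{\rm loc}$, then $\int\zeta_\alpha\langle\tilde A_\alpha,H_\alpha\rangle\to0$.*

*Proof.* Take $\eta\in C_c^\infty(B_{R+1})$ equal to $1$ on $B_R$. Set $F=\eta H_\alpha$ and $w=(1+I\nu_\alpha)^7$. For each $\alpha$, the function $w$ is bounded and Hölder continuous.

For large $\alpha$ we have $\|X\|_{H^1}\le C\|L_\alpha X\|_{L^2}$ on $H_0^1(B_{R+3})$. Indeed, this holds for $\xi$ by integration by parts, and $g_\alpha\to\xi$. So $\int w|F-L_\alpha X|^2$ has a minimizer $X_\alpha$ in that space.

The tensor $T=w(F-L_\alpha X_\alpha)$ is TT, and it is continuous by Schauder theory. Proposition 3.1 gives

$$\|w^{-1/2}T\|_{L^2}^2=\int\langle T,F\rangle\le C\|F\|_{H^{7/2}}\|w^{-1/2}T\|_{L^2}.$$

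Therefore $\|w^{1/2}(F-L_\alpha X_\alpha)\|_{L^2}\to0$. Since $w\ge1$, also $X_\alpha\to0$ in $H^1$.

On $B_R$, split $H_\alpha=(F-L_\alpha X_\alpha)+L_\alpha X_\alpha$. By (4.3), $\psi_\alpha^7\le Cw$ there, so (4.2) bounds $w^{-1/2}\tilde A_\alpha$ in $L^2(B_R)$. The first term thus contributes $o(1)$ by the Cauchy–Schwarz inequality. The second contributes $o(1)$ by (4.7). ∎

### 4.3. Conclusion

**Claim 4.4.** *The limit $\beta_\infty$ is a Euclidean conformal Killing field.*

*Proof.* Test $\operatorname{div}\tilde A_\alpha=0$ with $\zeta_\alpha\partial_i$:

$$0=2\int\tilde A_\alpha(\nabla\zeta_\alpha,\partial_i)+\int\zeta_\alpha\langle\tilde A_\alpha,L_\alpha\partial_i\rangle.$$

The second integral tends to zero by Claim 4.3. By Claim 4.2 and (4.6), the first term tends to $\int(L_\xi\beta_\infty)(\nabla\zeta,\partial_i)$. As $R$ and $\zeta$ are arbitrary, $\operatorname{div}L_\xi\beta_\infty=0$ on $\mathbb R^3$.

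The components of $L_\xi\beta_\infty$ are then biharmonic. Interior estimates and (4.5) give

$$\sup_{B_{R/2}}|L_\xi\beta_\infty|^2\le C_0R^{-3/2},$$

with $C_0$ independent of $R$. Let $R\to\infty$. ∎

Now take $R=4$, and choose $0\le\zeta\le1$ with $\zeta=1$ on $B_2$. For large $\alpha$, we have $\zeta_\alpha=1$ on $B_1$. Write

$$\int\zeta_\alpha b_\alpha|\tilde A_\alpha|^2=\int\zeta_\alpha\langle\tilde A_\alpha,L_\alpha(\tilde\beta_\alpha-\beta_\infty)\rangle+\int\zeta_\alpha\langle\tilde A_\alpha,L_\alpha\beta_\infty-\tilde U_\alpha\rangle.$$

The first term tends to zero by (4.7) and Claim 4.2. The second tends to zero by Claim 4.3, since $L_\alpha\beta_\infty\to0$ smoothly by Claim 4.4. Thus

$$\int\zeta_\alpha b_\alpha|A_\alpha|^2=o(e_\alpha).$$

We return this estimate to the scalar equations through (2.4). By (2.2), (4.3) and (4.6), the last integral in (2.4) is at most

$$C\|\psi_\alpha-1\|_{L^5(B_4\setminus\Sigma_\alpha)}\big(\|\nabla\psi_\alpha\|_{L^{5/4}(B_4)}+\|\nabla\chi_\alpha\|_{L^{5/4}(B_4)}\big)=o(e_\alpha).$$

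Hence $\mu_\alpha(B_1)=o(e_\alpha)$. This contradicts (4.2) and proves Proposition 3.2. ∎

## 5. Non-uniqueness results

We prove Theorem 1.3 by scaling a TT tensor. Scaling its amplitude is a known way to produce data of large mass [2]; here we also shrink its support.

On Euclidean $\mathbb R^3$, fix a nonzero smooth TT tensor $T$ supported in $B_1$. One is obtained by applying the linearized Cotton–York operator to a suitable compactly supported tensor [4]. For $0<\ell\le1$ and $t\ge\ell$, set

$$A(x)=t^4\ell^{-5}T(x/\ell),\qquad U=-b_AA.$$

Then $(\psi_A,\chi_A,0)$ solves $(E_U)$.

The functions $\hat\psi(y)=\ell t^{-1}\psi_A(\ell y)$ and $\hat\chi(y)=\chi_A(\ell y)$ satisfy

$$\triangle\hat\psi=\tfrac18|T|^2\hat\psi^{-7},\qquad\triangle\hat\chi=-\tfrac78|T|^2\hat\psi^{-8}\hat\chi.$$

We have $0<\hat\chi\le1$, and $\hat\psi\to\ell/t\le1$ at infinity.

Let $v=\mathcal G(|T|^2)$. For a small fixed $\varepsilon>0$, the function $\varepsilon v$ is a subsolution of the first equation, and $1+v/8$ is a supersolution. Hence $\varepsilon v\le\hat\psi\le1+v/8$. Elliptic estimates then bound $\hat\psi$, $\hat\psi^{-1}$ and $\hat\chi$ in every $C^k(B_2)$, uniformly in $t$ and $\ell$.

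A change of variables gives

$$m=\frac t{16\pi}\int|T|^2\hat\psi^{-7},\qquad U(x)=-2t^{-3}\ell^2\big(\hat\chi\hat\psi^{-7}T\big)(x/\ell).$$

Consequently, for $s\ge0$,

$$m\le Ct,\qquad\sup\psi_A\ge\frac{t}{C\ell},\qquad\|U\|_{H^s}\le C_s\,t^{-3}\ell^{7/2-s}.\tag{5.1}$$

For part 1, take $\ell=1$ and $t\to\infty$. Then $\|U\|_{H^{7/2}}\to0$ and $m\le C\|U\|_{H^{7/2}}^{-1/3}$.

For part 2 we may assume $2\le s<7/2$. Take $t=\ell^\gamma$ with $0<3\gamma<7/2-s$, and let $\ell\to0$. Then $\|U\|_{H^s}\to0$ and $m\to0$.

In both cases $\|U\|_*\to0$, while $\sup\psi_A\to\infty$. Proposition 2.2 supplies another solution, whose mass tends to zero. ∎

## 6. A weighted inequality for TT tensors

We begin with a potential estimate of the kind introduced by Hedberg [9].

**Lemma 6.1.** *Let $\nu$ be a positive measure on $\mathbb R^3$ of total mass $\sigma<\infty$, and let $t>0$. The set*

$$S(\nu,t)=\{x:\ \nu(B(x,r))>tr\ \text{ for some }r>0\}$$

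*is open, and its projection on each axis has length at most $10\sigma/t$. For $p>3$,*

$$\int_{\mathbb R^3\setminus S(\nu,t)}(I\nu)^p\le C_p\,\sigma^3t^{p-3}.$$

*Proof.* Openness follows from the lower semicontinuity of $x\mapsto\nu(B(x,r))$. By Vitali's lemma, $S(\nu,t)$ is covered by balls $B(x_i,5r_i)$ such that the $B(x_i,r_i)$ are disjoint and have measure larger than $tr_i$. Thus $\sum r_i\le\sigma/t$, which bounds the projections.

Outside $S(\nu,t)$ we have $\nu(B(x,r))\le\min(tr,\sigma)$. Also $\int\nu(B(x,r))\,dx\le C\sigma r^3$. Since $I\nu(x)=\int_0^\infty\nu(B(x,r))r^{-2}dr$, Minkowski's inequality gives

$$\|I\nu\|_{L^p(\mathbb R^3\setminus S)}\le C\int_0^\infty\min(tr,\sigma)^{1-1/p}(\sigma r^3)^{1/p}\frac{dr}{r^2}=C_p\,\sigma^{3/p}t^{1-3/p}.\qquad∎$$

*Proof of Proposition 3.1.* We will express $\int\langle T,F\rangle$ as a sum of fluxes through planes that avoid the large values of $I\nu$. Put $N=\|(1+I\nu)^{-7/2}T\|_{L^2(B_{R+2})}$.

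**Step 1: choice of planes.** Let $S_k=S(\nu,60\cdot2^k)$, a decreasing sequence of sets. Put

$$J_k=\int_{B_{R+2}\setminus S_k}|T|.$$

We first show that

$$\sum_{k\ge0}(4^{-k}J_k)^2\le CN^2.\tag{6.1}$$

Set $E_0=B_{R+2}\setminus S_0$, and $E_i=B_{R+2}\cap(S_{i-1}\setminus S_i)$ for $i\ge1$. Let $N_i$ be the $L^2$ norm of $(1+I\nu)^{-7/2}T$ on $E_i$, so that $\sum N_i^2\le N^2$.

Lemma 6.1 with $p=7$ gives $\int_{E_i}(1+I\nu)^7\le C\,16^i$. Hence $\int_{E_i}|T|\le C4^iN_i$, and

$$4^{-k}J_k\le C\sum_{i\le k}4^{i-k}N_i.$$

Young's convolution inequality proves (6.1).

Each projection of $S_k$ has length at most $2^{-k}/6$. So in each coordinate direction, at least five sixths of the translates of a family of parallel planes with spacing $2^{-k}$ miss $S_k$. By Fubini's theorem, we can choose three such families whose union $\Gamma_k$ misses $S_k$ and satisfies

$$\int_{\Gamma_k\cap B_{R+2}}|T|\le C2^kJ_k.$$

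Since $J_k$ is nondecreasing, the union $\Gamma^k=\Gamma_0\cup\dots\cup\Gamma_k$ satisfies

$$\int_{\Gamma^k\cap B_{R+2}}|T|\le C2^kJ_k.\tag{6.2}$$

Let $\mathcal Q_0$ consist of the unit cubes bounded by $\Gamma_0$ that meet $B_R$. Let $\mathcal Q_k$ consist of the boxes into which $\Gamma^k$ cuts them. A box $Q\in\mathcal Q_k$ has sides at most $2^{-k}$. For $k\ge1$ it lies in a unique parent $\hat Q\in\mathcal Q_{k-1}$.

**Step 2: every 2-jet is a conformal Killing derivative.** Describe trace-free tensors by their five components in the Gram–Schmidt frame of $h$. Given such a tensor $H$ and a point $z$, we claim that there is a polynomial vector field $Y$ of degree at most three such that $Y(z)=0$, the 2-jets of $L_hY$ and $H$ agree at $z$, and

$$|\partial^{j+1}Y(z)|\le C\sum_{i\le j}|\partial^iH(z)|,\qquad j=0,1,2.\tag{6.3}$$

After a linear change of coordinates, the principal part of $L_h$ frozen at $z$ is $L_\xi$. It maps homogeneous vector fields of degree $j+1$ to trace-free symmetric tensors of degree $j$. The dimensions are as follows.

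| $j$ | source | kernel | target |
|---|---|---|---|
| 0 | 9 | 4 | 5 |
| 1 | 18 | 3 | 15 |
| 2 | 30 | 0 | 30 |

The kernels consist of rotations and the dilation for $j=0$, and of the special conformal fields for $j=1$. All three maps are therefore onto. The remaining terms of $L_hY$ at order $j$ involve only lower-order Taylor coefficients of $Y$. Solving successively in $j$ proves the claim.

This step is specific to dimension three, where the first obstruction to solving $LY=H$ is the third-order linearized Cotton–York tensor [4].

**Step 3: approximation of $F$.** Let $F=\sum_{k\ge0}F_k$ be the Littlewood–Paley decomposition of the components of $F$. Bernstein's inequality gives

$$\|\partial^jF_k\|_\infty\le C2^{(j-2)k}\gamma_k\quad(0\le j\le3),\qquad\sum\gamma_k^2\le C\|F\|_{H^{7/2}}^2.$$

Put $F^k=F_0+\dots+F_k$ and $\omega_k=\sum_{i\le k}2^{i-k}\gamma_i$. Then

$$\|\omega\|_{\ell^2}\le C\|F\|_{H^{7/2}},\qquad\|\partial^3F^k\|_\infty\le C2^k\omega_k.$$

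For $Q\in\mathcal Q_k$, define inductively $X_Q=X_{\hat Q}+Y_Q$, with $X_{\hat Q}=0$ when $k=0$. Here $Y_Q$ is given by Step 2 at the centre of $Q$, applied to $H=F^k-L_hX_{\hat Q}$.

Let $M_k$ be the maximum of $\|X_Q\|_{C^4(B_{R+2})}$ over $Q\in\mathcal Q_k$, and let $M_{-1}=0$. The 2-jet of $F^k-L_hX_Q$ vanishes at the centre of $Q$. Taylor's formula therefore gives

$$|\partial^j(F^k-L_hX_Q)|\le C2^{(j-2)k}(\omega_k+2^{-k}M_k)\quad\text{on }Q,\qquad j\le2.\tag{6.4}$$

Set $\omega_k'=\omega_k+2^{-k}M_{k-1}$. Apply (6.4) to the parent of $Q$ and add the bounds on $F_k$. This shows that the tensor $H$ above satisfies $|\partial^jH|\le C2^{(j-2)k}\omega_k'$ on $Q$. By (6.3),

$$\sup_Q|Y_Q|\le C8^{-k}\omega_k',\qquad M_k\le(1+C2^{-k})M_{k-1}+C\omega_k.\tag{6.5}$$

The recursion gives $M_k\le C(k+1)\|F\|_{H^{7/2}}$, so $\|\omega'\|_{\ell^2}\le C\|F\|_{H^{7/2}}$. By (6.4), the piecewise defined tensors $\sum_{Q\in\mathcal Q_k}\mathbf 1_QL_hX_Q$ converge uniformly to $F$ on the cubes of $\mathcal Q_0$, off the planes.

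**Step 4: summation.** The tensor $T$ is continuous and TT, so the divergence theorem gives

$$\int\langle T,F\rangle=\sum_k\sum_{Q\in\mathcal Q_k}\int_Q\langle T,L_hY_Q\rangle=2\sum_k\sum_{Q\in\mathcal Q_k}\int_{\partial Q}T(Y_Q,n),$$

where $n$ is the outer unit normal. By (6.5), (6.2) and (6.1),

$$\Big|\int\langle T,F\rangle\Big|\le C\sum_k\omega_k'\,4^{-k}J_k\le C\|F\|_{H^{7/2}}N.\qquad∎$$

## 7. Standard elliptic theory on $M$

**Charts.** The manifold has bounded geometry and cubic volume growth. Rescaled normal coordinates give charts $B_4\to M$, centred at points $z_j$, with bounded overlap and uniform bounds on the metric. There is a uniformly smooth partition of unity $(\eta_j)$ supported in the images of $B_1$. We use the norm $\|U\|_{H^s}^2=\sum_j\|\eta_jU\|_{H^s}^2$.

**The Green function.** Volume doubling and the Poincaré inequality hold on $M$, so the Green function of $\triangle$ is comparable to $d^{-1}$, where $d=d(x,y)$; see [16, Chapter 5]. Interior estimates give $|\nabla_xG|\le C(d^{-2}+d^{-1})$. In particular, $\mathcal G$ maps $L^1\cap L^3$ boundedly into the continuous functions vanishing at infinity.

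**The scalar equations.** If $\|A\|_*<\infty$, then $1$ and $1+\frac18\mathcal G(|A|^2)$ are a subsolution and a supersolution of the equation for $\psi$. Its right-hand side is decreasing in $\psi$, so there is a unique solution $\psi_A$ tending to $1$. The linear equation for $\chi$ then has a unique solution tending to $1$, which lies between $\psi_A^{-7}$ and $1$.

**Korn inequalities.** On a bounded smooth domain,

$$\|X\|_{H^1}\le C(\|LX\|_{L^2}+\|X\|_{L^2});$$

see [7]. Hence $L$ has closed range there. On $B_R$ with $R\ge1$, the last term can be dropped for $L_\xi$ if $X$ is $L^2(B_1)$-orthogonal to the Euclidean conformal Killing fields.

On $M$ we have

$$\|\beta\|_{L^6}+\|\nabla\beta\|_{L^2}\le C\|L\beta\|_{L^2}\qquad\text{for }\beta\in\dot H^1.$$

This follows from the identity

$$\frac12\int|L\beta|^2=\int\Big(|\nabla\beta|^2+\frac13(\operatorname{div}\beta)^2-\operatorname{Ric}(\beta,\beta)\Big).$$

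The Ricci term is compact because $\operatorname{Ric}\in L^{3/2}$, and no nonzero conformal Killing field vanishes at infinity [5, 12].

**The weighted Lamé operator.** Let $a$ be uniformly continuous and bounded between positive constants. Suppose that $\beta\in\dot H^1$ solves $\operatorname{div}(a(L\beta-F))=0$. The global Korn inequality and the interior $W^{1,6}$ estimates for strongly elliptic systems [8], summed over the charts, give

$$\|\nabla\beta\|_*\le C_a\|F\|_*.$$

Taking $a=1$ shows that $\Pi$ is bounded for $\|\cdot\|_*$. Taking $a=1/b$ shows that every solution of $(E_U)$ with $\|U\|_*<\infty$ has $\|A\|_*<\infty$. Then $\psi,\chi\in W^{2,3}_{\rm loc}$.

If $a$ and $F$ are Hölder continuous, so is $\nabla\beta$ [8]. Thus for $U\in H^{7/2}$ the tensor $A$ is continuous and $\psi,\chi$ are of class $C^2$, as used above.
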